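\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\swapnumbers
\theoremstyle{definition}
\newtheorem{ttt}{}[section]
\newtheorem{nota}[ttt]{Notation}
\newtheorem{defi}[ttt]{Definition}
\newtheorem{remark}[ttt]{Remark}
\theoremstyle{plain}
\newtheorem{fact}[ttt]{Fact}
\newtheorem{lem}[ttt]{Lemma}
\newtheorem{theo}[ttt]{Theorem}
\newtheorem{coro}[ttt]{Corollary}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calT}{\mathcal{T}}

\title{On alcoves and the order three Brauer classes\\ of cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
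Elsenhans and Jahnel showed that every Brauer class of order three on a smooth cubic surface over $\bbQ$ comes from a Galois invariant triplet of pairs of Steiner trihedra. We give a short proof that needs neither a computer nor a list of subgroups of $W(E_6)$. Every class is represented by a vertex of an alcove of the affine Weyl group, and only one of the seven vertices can give order three. That vertex encodes a triplet. The description of the group formed by these classes follows as well.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Key words and phrases.} Cubic surface, Brauer group, Steiner trihedron, Affine Weyl group}
\footnotetext{\emph{2020 Mathematics Subject Classification.} Primary 14F22; Secondary 14J26, 20F55}}

\section{Introduction}

\begin{ttt}
A smooth cubic surface $S$ over $\bbQ$ may have points over every completion and yet no rational point. This has been known since 1962 \cite{SD1}. Manin \cite{Ma} traced such failures to the group $\Br(S)/\Br(\bbQ)$. This group depends only on the subgroup $G\subseteq W(E_6)$ through which the Galois group permutes the 27 lines. It is therefore natural to ask which configurations of lines produce its elements.
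\end{ttt}

\begin{ttt}
For elements of order three, the answer is given by the \emph{triplets}, the ordered partitions of the 27 lines into three pairs of Steiner trihedra. Elsenhans and Jahnel \cite{EJ} attach a Brauer class $\cl(\calT)$ to each Galois invariant triplet $\calT$. Their main theorem says that every class of order three is of this form.

Their proof first runs through the 350 conjugacy classes of subgroups of $W(E_6)$ by machine. This shows that an invariant triplet exists and that the Picard rank is one. A restriction argument then settles the case of the group $\bbZ/3\bbZ$, and a separate calculation with divisors settles that of $(\bbZ/3\bbZ)^2$.
\end{ttt}

\begin{ttt}
The purpose of this article is to replace all of these steps by one observation. A cocycle of $G$ lifts $G$ to a group of affine transformations that has a fixed point and lies in the affine Weyl group of type $E_6$. The lifted group fixes each vertex of the smallest face of an alcove containing that point. The vertices of an alcove carry the labels
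\[
1,\ 1,\ 1,\ 2,\ 2,\ 2,\ 3
\]
of the extended Dynkin diagram, and the label of any fixed vertex annihilates the cohomology class. For a class of order three, the fixed point must therefore \emph{be} a vertex with label $3$. This gives the triplet, the formula for the class, and Picard rank one at the same time.
\end{ttt}

\begin{ttt}
The observation is Lemma~\ref{vertex}. The main theorem, including the uniqueness of the triplet up to cyclic permutation, is Theorem~\ref{main}.

The remainder of the article recovers the structural results that accompany it in \cite[Sections 3 and 5]{EJ}. These concern the order of the group, the orbit structure $[9,9,9]$, the restriction maps, and the exceptional group of order three. No result of \cite{EJ} is used. The evaluation of the classes at local points, treated in \cite[Section 4]{EJ}, is not our subject.
\end{ttt}

\begin{remark}[Earlier work]
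The link between order three and these partitions is due to Swinnerton-Dyer, who calls them triple-nines \cite[Lemma 6]{SD2}; see also Corn \cite[Lemma 1.3.22]{Co}. He also found that more than two classes of order three force $\#G=3$ \cite[Lemma 5]{SD2}. We quote these results from the account of West \cite[Section 3]{We} and do not use them. Our comparison of proofs is with \cite{EJ}.

The tools below are classical. Reading off root subsystems of maximal rank from the vertices of an alcove is the method of Borel and de Siebenthal \cite{BS}. The relation between Steiner trihedra and subsystems of type $3A_2$ is explained in \cite[Section 9.1]{Do}. Our contribution is to apply the alcove to the cocycle itself.
\end{remark}

\section{The Picard lattice and its alcoves -- Generalities}

\begin{nota}
Let $S$ be a smooth cubic surface over $\bbQ$ and $P:=\Pic(S_{\overline\bbQ})$. We use the following standard description \cite[Chapter IV]{Ma}. The lattice $P$ has an orthogonal basis $h,a_1,\dots,a_6$ with $h^2=1$ and $a_i^2=-1$. In particular, it is unimodular. The hyperplane class is $H=3h-\sum a_i$. The 27 lines, which generate $P$, are
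\[
a_i,\qquad b_i=2h-\sum_{j\ne i}a_j,\qquad c_{ij}=h-a_i-a_j .
\]
Put $Q:=H^\perp\subset P$ and $V:=Q\otimes\bbR$. With the form $(x,y):=-x\cdot y$, the lattice $Q$ is the root lattice $E_6$. Simple roots are
\[
\alpha_i=a_i-a_{i+1}\quad(1\le i\le5),\qquad \alpha_6=h-a_1-a_2-a_3 ,
\]
and the highest root is
\[
\theta=2h-\sum_{i=1}^6 a_i=\sum_{i=1}^6m_i\alpha_i,\qquad (m_1,\dots,m_6)=(1,2,3,2,1,2).
\]
Set $\alpha_0:=-\theta$ and $m_0:=1$. The extended Dynkin diagram has the centre $\alpha_3$ and the three arms $(\alpha_2,\alpha_1)$, $(\alpha_4,\alpha_5)$, $(\alpha_6,\alpha_0)$, where the root next to the centre is written first.

The isometries of $P$ fixing $H$ form the Weyl group $W=W(E_6)$, of order $51\,840$.
\end{nota}

\begin{ttt}
\label{brauer}
Let $G\subseteq W$ be the image of $\Gal(\overline\bbQ/\bbQ)$. The Hochschild-Serre spectral sequence and inflation give the usual isomorphisms \cite[Chapter VI]{Ma}
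\[
\Br(S)/\Br(\bbQ)\cong H^1(\Gal(\overline\bbQ/\bbQ),P)\cong H^1(G,P).
\]
On the left, we mean the quotient by the image of $\Br(\bbQ)$. The same holds over any number field. From now on, $G$ is an arbitrary subgroup of $W$. As $H$ is primitive, $\rk P^G=1$ is equivalent to $P^G=\bbZ H$, and also to $V^G=0$.
\end{ttt}

\begin{ttt}
The \emph{affine Weyl group} $W_a$ consists of the maps $x\mapsto wx+q$ of $V$, for $w\in W$ and $q\in Q$. The closed \emph{fundamental alcove} is the simplex
\[
\Delta:=\{x\in V\mid (x,\alpha_i)\ge0\text{ for }1\le i\le 6,\ (x,\theta)\le1\}.
\]
Its vertices are $v_0=0$ and the points $v_1,\dots,v_6$ given by $(m_iv_i,\alpha_j)=\delta_{ij}$ for $1\le j\le6$. Pairing with the simple roots shows that
\[
v_3=\tfrac13\,\omega\qquad\text{for}\qquad\omega:=H-a_4-a_5-a_6 .
\]
We need one textbook result on reflection groups.
\end{ttt}

\begin{fact}[{\cite[Ch.~V, \S3.3 and Ch.~VI, \S\S2.1--2.2]{Bo}}]
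\label{alcove}
Every $W_a$-orbit in $V$ meets $\Delta$. The stabilizer in $W_a$ of a point $x\in\Delta$ is generated by the reflections in those walls of $\Delta$ that contain $x$.
\end{fact}

\begin{lem}
\label{vertex}
Let $\xi\in H^1(G,P)$ be such that $2\xi\ne0$. Then $\rk P^G=1$ and, for some $w\in W$, the class $\xi$ is represented by the $P$-valued cocycle
\[
g\mapsto\tfrac13(gw\omega-w\omega).
\]
\end{lem}

\begin{proof}
\emph{First step.} A fixed point.

Let $z$ be a cocycle representing $\xi$. As $G$ is finite, $z$ becomes a coboundary over $\bbR$, say $z(g)=gx-x$. Subtracting a real multiple of $H$, we may take $x\in V$. Then $z(g)\in P\cap V=Q$. Hence the maps
\[
\tilde g\colon y\mapsto gy-z(g)\qquad(g\in G)
\]
belong to $W_a$, and they fix $x$.

\medskip\noindent
\emph{Second step.} The fixed point is a vertex.

Write $x=u(\sum t_iv_i)$ with $u\in W_a$, $t_i\ge0$ and $\sum t_i=1$. Suppose that $t_i>0$. Every wall of $\Delta$ through $u^{-1}(x)$ then contains $v_i$. By Fact~\ref{alcove}, all the $\tilde g$ fix $y:=u(v_i)$, which means that $z(g)=gy-y$.

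The vector $m_iy$ has integral intersection numbers with $Q$. Since $P$ is unimodular and $Q$ is primitive, there is some $p\in P$ with the same intersection numbers. Then $p-m_iy\in\bbR H$, so $m_iz(g)=gp-p$. Thus $m_i\xi=0$.

For $i\ne3$, the number $m_i$ divides $2$. Hence only $t_3$ can be positive. This means that $x=u(v_3)=\frac13w\omega+q$ for some $w\in W$ and $q\in Q$. Removing the coboundary of $q$ from $z$ gives the cocycle asserted.

\medskip\noindent
\emph{Third step.} The rank.

Any point of $x+V^G$ could have served as $x$. This affine space is therefore contained in the countable set $W_av_3$, whence $V^G=0$.
\end{proof}

\section{Triplets and their Brauer classes}

\paragraph{\em Steiner trihedra.}

\begin{ttt}
A \emph{triangle} is a set of three coplanar lines on $S_{\overline\bbQ}$. Its sum in $P$ is $H$. We identify a \emph{pair of Steiner trihedra} with the lines it cuts out. These are nine lines that can be put into a $3\times3$ array whose rows and columns are triangles.

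A \emph{decomposition} is a partition of the 27 lines into three such sets. By Steiner's classical count, there are exactly 40 of them \cite[Section 9.1]{Do}. A \emph{triplet} is an ordered decomposition $\calT=(T_1,T_2,T_3)$. Thus $W$ acts on a set $\Theta$ of 240 triplets, and $\calT\in\Theta^G$ means that $G$ preserves each of the three sets $T_j$.
\end{ttt}

\paragraph{\em The standard triplet and the class map.}

\begin{ttt}
Let $\calT^0=(T_1^0,T_2^0,T_3^0)$ be the triplet
\[
\begin{bmatrix}a_1&b_2&c_{12}\\ b_3&c_{23}&a_2\\ c_{13}&a_3&b_1\end{bmatrix},\qquad
\begin{bmatrix}a_4&b_5&c_{45}\\ b_6&c_{56}&a_5\\ c_{46}&a_6&b_4\end{bmatrix},\qquad
\begin{bmatrix}c_{14}&c_{25}&c_{36}\\ c_{26}&c_{34}&c_{15}\\ c_{35}&c_{16}&c_{24}\end{bmatrix}.
\]
The intersection number of $\omega=H-a_4-a_5-a_6$ with a line is $1$ or $-2$ in the first array, $2$ or $-1$ in the second, and $0$ in the third. Hence
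\begin{equation}
\label{colour}
T_j^0=\{\ell\mid\omega\cdot\ell\equiv j\pmod 3\}.
\end{equation}
The arms of the extended Dynkin diagram span three mutually orthogonal root lattices of type $A_2$,
\[
M_1:=\langle\alpha_2,\alpha_1\rangle,\qquad M_2:=\langle\alpha_4,\alpha_5\rangle,\qquad M_3:=\langle\alpha_6,\alpha_0\rangle .
\]
\end{ttt}

\begin{lem}
\label{stab}
The stabilizer of $\calT^0$ is $U:=W(M_1)\times W(M_2)\times W(M_3)\cong S_3^3$. The group $W$ is transitive on $\Theta$.
\end{lem}

\begin{proof}
As the lines generate the unimodular lattice $P$, an element of $P/3P$ is determined by its intersection numbers with them. By \eqref{colour}, $w$ therefore fixes $\calT^0$ if and only if $w\omega-\omega\in3P$, that is, $wv_3-v_3\in Q$. This says that $w$ is the linear part of an element of $W_a$ fixing $v_3$. By Fact~\ref{alcove}, these linear parts form the group generated by the reflections in the $\alpha_i$, $i\ne3$, which is $U$. The orbit of $\calT^0$ thus has $51\,840/216=240$ elements.
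\end{proof}

\begin{defi}
\label{class}
For a triplet $\calT=w\calT^0$, put $d_\calT:=(w\omega\bmod 3P)$. This is the unique element of $P/3P$ such that $d_\calT\cdot\ell\equiv j\pmod3$ for all $\ell\in T_j$ and all $j$.

Multiplication by $3$ on $P$ gives an exact sequence
\begin{equation}
\label{bock}
P^G\longrightarrow(P/3P)^G\stackrel{\partial}{\longrightarrow}H^1(G,P),
\end{equation}
where $\partial(d\bmod 3P)$ is the class of $g\mapsto\frac13(gd-d)$. The \emph{class map} is
\[
\cl\colon\Theta^G\longrightarrow H^1(G,P),\qquad\calT\mapsto\partial(d_\calT).
\]
It commutes with restriction to subgroups. We will see in Remark~\ref{compare} that it is the class map of \cite{EJ}, up to a global sign.
\end{defi}

\begin{remark}
\label{reorder}
The permutations of $\bbZ/3\bbZ$ are the maps $j\mapsto\pm j+n$, and $H\cdot\ell=1$ for every line. Hence the six reorderings of $\calT$ correspond to the six elements $\pm d_\calT+nH$. The cyclic ones correspond to the plus sign. We write $\Theta^G/C_3$ for the set of invariant triplets up to cyclic permutation.
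\end{remark}

\paragraph{\em The general case.}

\begin{theo}
\label{main}
Let $G\subseteq W$ be any subgroup.
\begin{itemize}
\item[\rm a)] Every element of order three in $H^1(G,P)$ equals $\cl(\calT)$ for a $G$-invariant triplet $\calT$. If there is such an element, then $\rk P^G=1$.
\item[\rm b)] If $\rk P^G=1$, then $\cl$ induces a bijection
\[
\Theta^G/C_3\longrightarrow\{\text{elements of order three in }H^1(G,P)\}.
\]
\end{itemize}
In particular, every class of order three in $\Br(S)/\Br(\bbQ)$ is associated with a Galois invariant triplet, which is unique up to cyclic permutation.
\end{theo}

\begin{proof}
a) By Lemma~\ref{vertex}, the rank is one and the class is given by $g\mapsto\frac13(gw\omega-w\omega)$. As this cocycle takes values in $P$, the residue of $w\omega$ modulo $3P$ is $G$-invariant. Hence so is $\calT:=w\calT^0$, and the class is $\cl(\calT)$ by definition.

b) By \eqref{bock}, the kernel of $\partial$ is generated by $H$. Since $d_\calT\cdot\ell$ is not constant on the lines, $d_\calT$ is not in this kernel, and $\cl(\calT)$ has order three. Further, $\cl(\calT')=\cl(\calT)$ if and only if $d_{\calT'}=d_\calT+nH$ for some $n$. This means that $\calT'$ is a cyclic permutation of $\calT$. Surjectivity is a).

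The last assertion follows by \ref{brauer}.
\end{proof}

\paragraph{\em The order of the group.}

\begin{theo}
\label{order}
Suppose that $G$ stabilizes a triplet. Then
\[
H^1(G,P)\cong
\begin{cases}
0&\text{if }\rk P^G>1,\\
\bbZ/3\bbZ&\text{if }\rk P^G=1\text{ and }\#G\ne3,\\
(\bbZ/3\bbZ)^2&\text{if }\rk P^G=1\text{ and }\#G=3.
\end{cases}
\]
\end{theo}

\begin{proof}
By Lemma~\ref{stab}, we may assume that $G\subseteq U$. Let $G_i$ be the image of $G$ in $W(M_i)=S_3$, and put $M:=M_1\oplus M_2\oplus M_3$.

\medskip\noindent
\emph{First step.} Two exact sequences.

Identify $M_i$ with the kernel of the sum map $\bbZ^3\to\bbZ$, where $S_3$ permutes the coordinates. As $H^1$ vanishes on permutation lattices, $H^1(G,M_i)$ is the cokernel of $(\bbZ^3)^G\to\bbZ$. It is $\bbZ/3\bbZ$ if $G_i$ is transitive and $0$ otherwise. Also, $G_i$ is transitive if and only if $M_i^G=0$. Hence
\begin{equation}
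\label{trans}
\rk P^G=1\iff G_1,\ G_2\text{ and }G_3\text{ are transitive.}
\end{equation}
Since $m_3=3$, the quotient $Q/M$ has order three and is generated by $\alpha_3$. The reflections generating $U$ act trivially on it. The inclusion $M\subset Q$ and the degree map $P\to\bbZ$ give exact sequences
\begin{gather*}
Q^G\to Q/M\to H^1(G,M)\to H^1(G,Q)\stackrel{\rho}{\to}\Hom(G,Q/M),\\
P^G\to\bbZ\to H^1(G,Q)\to H^1(G,P)\to0 .
\end{gather*}
Thus $H^1(G,P)$ is a $3$-group. If $\rk P^G>1$, it vanishes by Theorem~\ref{main}.a).

From now on, let the rank be one. Then $Q^G=0$, $\#H^1(G,M)=27$, and $P^G$ maps onto $3\bbZ$. Consequently,
\[
\#H^1(G,P)=\tfrac13\,\#H^1(G,Q)=3\cdot\#\operatorname{im}\rho .
\]

\noindent
\emph{Second step.} If $\rho\ne0$, then $\#G=3$.

Let $(\beta,\beta')$ be the arm spanning $M_i$. The linear form $q\mapsto(q,\beta-\beta')$ takes values divisible by $3$ on $M$, and the value $-1$ at $\alpha_3$. Hence every element of $Q$ orthogonal to $M_i$ lies in $M$.

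Now let $\chi\ne0$ be in the image of $\rho$. We can write $\chi(g)=(gx-x\bmod M)$ for some $x\in V$. If $g$ acts trivially on $M_i$, then $gx-x$ is orthogonal to $M_i$, so $\chi(g)=0$. Thus $\chi$ factors through $G_i\subseteq S_3$. As $S_3$ has no quotient of order three, $\#G_i=3$ and $\ker(G\to G_i)=\ker\chi$. This holds for $i=1,2,3$, and the three kernels have trivial intersection. So $\chi$ is injective and $\#G=3$.

\medskip\noindent
\emph{Third step.} The case $\#G=3$.

By \eqref{trans}, a generator $g$ rotates each plane $M_i\otimes\bbR$ through $\pm120^\circ$. Hence $1+g+g^2=0$ on $V$, and $H^1(G,Q)=Q/(1-g)Q$ has order $\det(1-g\mid V)=27$. Therefore $H^1(G,P)$ has order nine. It is annihilated by $\#G=3$.
\end{proof}

\begin{coro}
\label{coro}
Suppose that $G$ stabilizes the triplet $(T_1,T_2,T_3)$.
\begin{itemize}
\item[\rm a)] If the orbit structure on the lines is $[9,9,9]$, then $H^1(G,P)\cong\bbZ/3\bbZ$.
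\item[\rm b)] If $G'\subseteq G$ and $H^1(G',P)\ne0$, then $H^1(G,P)$ is non-zero and restricts injectively to $H^1(G',P)$.
\item[\rm c)] One has $H^1(U,P)\cong\bbZ/3\bbZ$. For every $G'\subseteq U$ with $H^1(G',P)\cong\bbZ/3\bbZ$, the restriction from $U$ to $G'$ is bijective.
\end{itemize}
\end{coro}

\begin{proof}
a) The space $P^G\otimes\bbQ$ is spanned by the orbit sums of the lines. The orbits are the $T_j$, each of which has sum $3H$. So the rank is one, and clearly $\#G\ne3$.

b) We have $\rk P^{G'}=1$, hence $\rk P^G=1$ and $H^1(G,P)\ne0$. Each non-zero class for $G$ is some $\cl(\calT)$. Its restriction is non-zero by Theorem~\ref{main}.b), applied to $G'$.

c) This follows from \eqref{trans}, Theorem~\ref{order} and b).
\end{proof}

\begin{remark}
\label{compare}
In \cite{EJ}, the class of $\calT$ is defined by restricting a generator of $H^1(U_\calT,P)$, where $U_\calT$ is the stabilizer of $\calT$. The generator is chosen by the same rule for all triplets. By Corollary~\ref{coro}.c) and Theorem~\ref{main}.b), $\partial(d_\calT)$ is a generator, too. Both choices are compatible with the transitive action of $W$ on $\Theta$. The two class maps therefore agree up to one global sign, which affects none of the statements.
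\end{remark}

\begin{remark}[Double-sixes]
Let $G\subseteq U$. Then $H^1(G,P)=0$ if and only if $G$ stabilizes a double-six, as was found by machine in \cite{EJ}. To see this, recall that the double-sixes correspond $W$-equivariantly to the pairs $\pm\alpha$ of roots \cite[Section 9.1]{Do}.

If some $G_i$ is intransitive, then it is trivial or generated by one reflection, so $G$ preserves such a pair in $M_i$. If all $G_i$ are transitive, then $V$ is a sum of three irreducible real planes and contains no invariant line. Now apply \eqref{trans} and Theorem~\ref{order}.
\end{remark}

\section{More than one decomposition}

\begin{lem}
\label{skew}
Let $\ell_1,\ell_2,\ell_3$ be mutually skew lines. Then at most one decomposition has a member containing all three.
\end{lem}

\begin{proof}
Let $\calT$ be an ordering of such a decomposition. By Remark~\ref{reorder}, it suffices to show that
\[
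\ell_1+\ell_2+\ell_3\equiv\pm d_\calT\pmod{\bbZ H+3P}.
\]
After reordering and applying an element of $W$, we may assume that $\calT=\calT^0$ and that the lines lie in $T_3^0=\{c_{ij}\mid i\le3<j\}$. Two lines of this set are skew exactly when they share one index. So the three lines all have the same $i$ or all have the same $j$. Modulo $3P$, their sum is $-(a_4+a_5+a_6)=\omega-H$ in the first case and $-(a_1+a_2+a_3)\equiv-\omega-H$ in the second.
\end{proof}

\begin{theo}\leavevmode
\begin{itemize}
\item[\rm a)] The subgroups $G\subseteq W$ with $H^1(G,P)\cong(\bbZ/3\bbZ)^2$ form a single conjugacy class. Such a group has order three, and its orbits on the lines are nine triangles. It stabilizes exactly $24$ triplets, the orderings of four decompositions, and $\cl$ induces a bijection
\[
\Theta^G/C_3\longrightarrow H^1(G,P)\setminus\{0\}.
\]
\item[\rm b)] Suppose that $G$ stabilizes two triplets belonging to different decompositions and that all its orbits on the lines have length three. Then $H^1(G,P)\cong(\bbZ/3\bbZ)^2$.
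\end{itemize}
\end{theo}

\begin{proof}
a) By Theorems~\ref{main} and~\ref{order} and by \eqref{trans}, these groups are, up to conjugacy, those generated by a triple of $3$-cycles in $U\cong S_3^3$. All such triples are conjugate in $U$. For a generator $g$ and a line $\ell$, the sum $\ell+g\ell+g^2\ell$ is invariant of degree three, hence equal to $H$. So the orbits are triangles. The bijection is Theorem~\ref{main}.b), and it gives $\#\Theta^G=3\cdot8$.

b) The three lines of an orbit are mutually skew or meet pairwise. An orbit lies within one member of each of the two triplets, so Lemma~\ref{skew} excludes the first possibility. In the second, $\ell_1+\ell_2+\ell_3-H$ is an element of $Q$ of square zero, and thus vanishes. All orbit sums are therefore equal to $H$, and $\rk P^G=1$.

By Theorem~\ref{main}.b), the two decompositions provide four distinct classes of order three. Theorem~\ref{order} leaves only the possibility $(\bbZ/3\bbZ)^2$.
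\end{proof}

\end{document}
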